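\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\ud}{\underline{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
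\newcommand{\proof}{\noindent{\it Proof}. }

\title{\bf Archimedean $L$-factors and\\ Holomorphic Disks in Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerasimov, Lebedev and Oblezin identified Archimedean $L$-factors with $\zeta$-regularized equivariant symplectic volumes of spaces of holomorphic disks in a vector space. We extend their theorem to all flag varieties $G/P$, with a limit of convergent integrals in place of the regularization. The volume is taken over the disks which extend to rational curves of multidegree $d$. After a renormalization of the K\"ahler class it converges to the Whittaker function of $G/P$, that is, to the pairing of the $J$-function with the $\Gamma$-class. The error is $O(1/\min_i d_i)$, and this is sharp. The result holds for all complex values of the K\"ahler and equivariant parameters, with no restriction on the relative sizes of the $d_i$. The volumes of the spaces of based maps converge in the same way to the $L$-factor of the tangent space $\mathfrak g/\mathfrak p$.
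\end{abstract}

\section*{Introduction}

The main theorem of Gerasimov, Lebedev and Oblezin \cite{GLO1} expresses the Archimedean $L$-factor $\det_V\Gamma(\Lambda/\hbar)$ as a functional integral in a topological sigma model on the disk $D$. This integral is the equivariant symplectic volume of the space of holomorphic maps of $D$ to a vector space $V$. Linearity of the target is essential there. It makes the integral Gaussian, so that it can be defined by a $\zeta$-regularized determinant.

For a flag variety $X=G/P$ the same volume is expected to be a Whittaker function; see the conjecture in \cite[Section 2]{GL}. A way to give it a meaning goes back to Givental \cite{Gi1}: one approximates disks by rational curves of large degree. For $X=\IP^\ell$ the spaces of such curves are compactified by projective spaces, their volumes are explicit, and the limit was computed in \cite[Section 4]{GLO2}; see also \cite{GI}. The $K$-theoretic analog, in which the degree tends to infinity at fixed $q$, leads to $q$-Whittaker functions \cite{GLO3}, \cite{BF}. It does not give the limit of the volumes, since for the volumes the limit $q\to1$ comes first.

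The problem is related to the Gamma conjectures of Galkin, Golyshev and Iritani \cite{GGI}, whose loop space interpretation is explained in \cite{GI}, \cite{Ir}. Chow \cite{Ch} proved Gamma conjecture I for all $G/P$, and identified the pairing of the $J$-function and the $\Gamma$-class with an integral over the totally positive part of the mirror of Rietsch \cite{Ri}. These results concern the sum of the $J$-function over all degrees. For its coefficients, which control the volumes, they yield a $\liminf$ form of the Ap\'ery limits of \cite{Ga} for classes annihilated by $c_1(X)$, the coefficients being grouped by anticanonical degree \cite[Theorem 3.7.1]{GGI}. We know of no earlier proof of convergence of the volumes for general $G/P$.

In this note we prove this convergence for every $G$ and every $P$ (Theorem \ref{main}). The symplectic form and the Hamiltonians are those of \cite{GLO1}, written for a curved target. The multidegree may tend to infinity in any way, all parameters may be complex, and the rate is optimal. The new feature of a curved target is a logarithmic renormalization of the K\"ahler class. For the target $V\times G/P$ we get a formula which contains the one of \cite{GLO1} (Corollary \ref{linear}). The main step is to show that the volume of the space of based maps tends to an $L$-factor (Proposition \ref{based}).

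No product formula for the volumes is available in general, so we recognize the $\Gamma$-function as Bohr and Mollerup did, by logarithmic convexity and a functional equation. Convexity comes from positivity in the quantum Chevalley formula. The functional equation comes from the action of the affine Weyl group on quantum cohomology, which is due to Peterson (see \cite{LS}, \cite{GMP}). It holds only in the limit, and to control the error we prove a ratio limit theorem by the method of Choquet and Deny \cite{CD}. Degrees of very different sizes are handled by a filtration related to the one of Leung and Li \cite{LL}. Markov chains built from the same coefficients, for complete flags of type $A$, appear in the work of O'Connell \cite{OC}. Our proof does not use mirror symmetry or the Gamma conjectures.

Section 1 recalls the functions which appear in the limit and the Chevalley recursion. Section 2 defines the volumes, states the main theorem and reduces it to Proposition \ref{based}. Section 3 contains the ratio limit theorem. In Section 4 we derive the functional equation and prove Proposition \ref{based}. Section 5 indicates what remains open. The Appendix proves the facts on the semi-infinite Bruhat graph that we use.

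\section{Two functions attached to a flag variety}

This section fixes notation and collects known facts.

\subsection{The $L$-factor and the Whittaker function}

Let $G$ be a simple simply connected complex group, let $T\subset B\subset P\ne G$ be a maximal torus, a Borel and a parabolic subgroup, and let $X=G/P$. Let $\fh={\rm Lie}\,T$, let $\fh_\IR$ be the real span of the coroot lattice $Q^\vee$, and let $W_P\subset W$ be the Weyl groups. Denote by $\Phi$ the set of positive roots which are not roots of the Levi subgroup of $P$, and by $\alpha_i$, $i\in I$, the simple roots in $\Phi$.

We identify $H^2(X,\IC)$ with the span $\fa\subset\fh^*$ of the fundamental weights $\varpi_i$, $i\in I$, and $H_2(X,\IZ)$ with $\IZ^I$, with the dual basis $\eps_i$. A vector $\gamma\in Q^\vee$ has a class $[\gamma]\in\IZ^I$, such that $\ip{\mu,[\gamma]}=\ip{\mu,\gamma}$ for $\mu\in\fa$. The first Chern class of $X$ is $c=\sum_{\alpha\in\Phi}\alpha$, and $\ip{c,\eps_i}>0$. For $d\in\IZ^I$ we put
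\[
|d|=\sum_i|d_i|,\qquad \ud=\min_i d_i .
\]
Inequalities between degrees are understood coordinatewise, and $d>0$ means $d\ge0$, $d\ne0$. The equivariant parameter is $\la\in\fh$. The tangent weights at the fixed point $wP$ are $-w\alpha$, $\alpha\in\Phi$. For $\mu\in\fa$ let $p_\mu\in H^2_T(X)$ be the class which restricts to $-\ip{w\mu,\la}$ at $wP$.

The first of our two functions is
\begin{equation}\label{L}
L(\la)=\det_{\mathfrak g/\mathfrak p}\Gamma(1+\la)=\prod_{\alpha\in\Phi}\Gamma(1-\alpha(\la)).
\end{equation}
Up to an exponential factor it is the complex Archimedean $L$-factor of the representation $\mathfrak g/\mathfrak p$ at $s=1$. It is also the restriction of the equivariant $\Gamma$-class $\widehat\Gamma_X$ to the base point.

The coefficients of the equivariant $J$-function are $J_0=1$ and
\[
J_d(\hbar)={\rm ev}_*\frac1{\hbar(\hbar-\psi)},\qquad {\rm ev}:\overline M_{0,1}(X,d)\to X .
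\]
Let $v_d(\la)$ be the restriction of $J_d(1)$ to the base point. This rational function is the equivariant volume of the space of based quasi-maps of degree $d$ \cite{Br}. By $G$-equivariance and homogeneity,
\begin{equation}\label{restr}
J_d(1)|_{wP}=v_d(w^{-1}\la),\qquad J_d(-1)|_{wP}=(-1)^{\ip{c,d}}v_d(-w^{-1}\la).
\end{equation}
The second function is $\Psi(t,\la)=\sum_b e^{-\ip{t,b}}\int_Xe^{p_t}J_b(-1)\widehat\Gamma_X$, where $t\in\fa$. Explicitly,
\begin{equation}\label{Psi}
\Psi(t,\la)=\sum_{\substack{w\in W/W_P\\ \nu=w^{-1}\la}}\ \prod_{\alpha\in\Phi}\Gamma(-\alpha(\nu))\ \sum_{b\ge0}(-1)^{\ip{c,b}}\,v_b(-\nu)\,e^{-\ip{t,b}-\ip{t,\nu}} .
\end{equation}
We call it the Whittaker function of $X$. For $P=B$ the inner sums solve the Toda equations \cite{Br}, and \eqref{Psi} is the expansion \cite{Ha} of the class one Whittaker function of the dual group. For $X=\IP^\ell$ it is the parabolic Whittaker function of \cite{GLO2}. For general $P$ it is the integral over the positive part of the Rietsch mirror \cite{Ch}. We do not use these identifications.

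\subsection{The Chevalley recursion}

Let $\CW=(W/W_P)\times\IZ^I$ and $o=(1,0)$. For $x=(w,d)$ put
\[
d(x)=d,\qquad x+b=(w,d+b),\qquad \ell(x)=\ip{c,d}-\#\{\alpha\in\Phi:\ w\alpha<0\}.
\]
For $\mu\in\fa$ denote by $x\mu$ the affine function $\la\mapsto\ip{w\mu,\la}+\ip{\mu,d}$. For $\eta\in\Phi$ we draw an edge $x\to y$ with label $\kappa=\kappa(x,y)=[\eta^\vee]$ if
\[
\ell(y)=\ell(x)-1,\qquad\text{and}\qquad y=(ws_\eta,d)\ \text{ or }\ y=(ws_\eta,d-\kappa).
\]
Edges of the second kind are called quantum. We write $x\succeq y$ if there is a directed path, possibly empty, from $x$ to $y$.

Let $\sigma_w$ be the class of the closure of $B^-wP/P$, and $\sigma_x=q^{-d}\sigma_w$. The equivariant quantum Chevalley formula \cite{FW}, \cite{Mi} reads
\begin{equation}\label{chev}
p_\mu\star\sigma_x=-\ip{w\mu,\la}\sigma_x+\sum_{x\to y}\ip{\mu,\kappa}\,\sigma_y .
\end{equation}
Givental's operator $\mathbb S(a)=a+\sum_{d>0}q^d\,{\rm ev}_{1*}\big({\rm ev}_2^*a/(1-\psi_1)\big)$, defined by means of $\overline M_{0,2}(X,d)$, satisfies \cite{Gi2}
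\[
\mathbb S(p_\mu\star a)=\Big(p_\mu+\sum_i\ip{\mu,\eps_i}\,q_i\partial_{q_i}\Big)\mathbb S(a),\qquad \mathbb S(1)=\sum_d q^dJ_d(1).
\]
For $x=(w,d)$ let $S(x)=S(x;\la)$ be the coefficient of $q^d$ in the restriction of $\mathbb S(\sigma_w)$ to the base point. Then $S((1,d))=v_d$, $S(o)=1$, $S(x)=0$ unless $d(x)\ge0$, and
\begin{equation}\label{rec}
(x\mu-o\mu)\,S(x)=\sum_{x\to y}\ip{\mu,\kappa}\,S(y)\qquad(x\in\CW,\ \mu\in\fa).
\end{equation}
Take $\mu=\varpi:=\sum_{i\in I}\varpi_i$. Induction on $\ell(x)$ gives
\begin{equation}\label{paths}
S(x;\la)=\sum_{x=x_0\to\dots\to x_n=o}\ \prod_{k<n}\frac{|\kappa(x_k,x_{k+1})|}{|d(x_k)|+\ip{w_k\varpi-\varpi,\la}},
\end{equation}
where $w_k$ is the first component of $x_k$. Here $n=\ell(x)$, and $d(x_k)>0$ for $k<n$ because $\ell(x_k)>0$. So all denominators are positive on the open convex set
\[
\CU=\{\la\in\fh_\IR:\ \ip{w\varpi-\varpi,\la}>-1\ \text{ for all }w\in W\}.
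\]
This set contains the closed antidominant chamber, and $\alpha(\la)<1$ on it for $\alpha\in\Phi$. Put $\CU_\IC=\{\la:\re\la\in\CU\}$.

On $\CU$ the function $S(x;\cdot)$ is positive and logarithmically convex if $x\succeq o$, and it is zero otherwise. By Lemma \ref{graph}, $x\succeq o$ holds for $x=(1,d)$, $d\ge0$, and for all $x$ with $d(x)$ large. On a compact subset of $\CU$ the denominators in \eqref{paths} exceed a fixed multiple of $\ell(x_k)$. Hence, for $x\succeq o$ and $\la$ in a compact subset of $\CU_\IC$,
\begin{equation}\label{crude}
|S(x;\la)|\le S(x;\re\la)\le C^{\ell(x)}/\ell(x)!\,.
\end{equation}
Here and below, the constants $C$ and those implied by $O$, $\lesssim$, $\asymp$ may depend on $X$, on the compact set of parameters and on other fixed data, but not on the degrees $d$ and $b$.

\section{Whittaker function as an equivariant symplectic volume}

\subsection{Volumes of spaces of disks}

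Embed $X$ in $\prod_{i\in I}\IP(V_i)$, where the $V_i$ are the fundamental representations, with Hermitian products invariant under a compact form of $G$. Let $\omega_i$ be the Fubini--Study forms, of integral $1$ over a line, and let $m_i^\la([v])=(\la v,v)/(v,v)$ be the momenta. For $t=\sum t_i\varpi_i$ put $\omega_t=\sum t_i\omega_i$ and $m_t^\la=\sum t_im_i^\la$. On holomorphic maps $\varphi$ of the unit disk $D$ to $X$ consider
\[
\Omega_t=\int_0^{2\pi}{\rm ev}_\sigma^*\,\omega_t\,\frac{d\sigma}{2\pi},\qquad
H_\la=\int_0^{2\pi}m_t^\la(\varphi(e^{\imath\sigma}))\frac{d\sigma}{2\pi},\qquad
H_0=\int_D\varphi^*\omega_t ,
\]
where ${\rm ev}_\sigma(\varphi)=\varphi(e^{\imath\sigma})$. For a linear target these are, up to normalization, the symplectic form and the momenta of \cite[Section 3.2]{GLO1}. Let $\CM_d$ be the manifold of disks which extend to maps $\IP^1\to X$ of degree $d$. Its equivariant volume is
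\begin{equation}\label{Z}
Z_d(t,\la)=\int_{\CM_d}\exp(\Omega_t-H_\la-H_0).
\end{equation}
We have put $\hbar=1$. With $\hbar H_0$ in place of $H_0$ the volume equals $\hbar^{-\dim\CM_d}Z_d(\hbar t,\la/\hbar)$.

\begin{lem}\label{loc}
The integral \eqref{Z} converges absolutely for all $(t,\la)\in\fa\times\fh$ and is an entire function. Moreover,
\begin{equation}\label{graphformula}
Z_d(t,\la)=\sum_{0\le b\le d}e^{-\ip{t,b}}\int_Xe^{p_t}J_b(-1)J_{d-b}(1).
\end{equation}
\end{lem}

\proof A point of $\CM_d$ is given by polynomials $f_i\in V_i\otimes\IC[z]_{\le d_i}$ without zeros, each up to a scalar. This embeds $\CM_d$ in a product of projective spaces. The embedding extends to the graph space $\overline M_{0,0}(X\times\IP^1,(d,1))$, a compact orbifold in which $\CM_d$ is dense. Let $\xi_i$ be the $T\times S^1$-equivariant hyperplane classes. Givental's localization formula (\cite{Gi2}, \cite{Be}) says that the integral of $\exp\sum t_i\xi_i$ over the graph space is the right side of \eqref{graphformula}. It remains to compare this integral with \eqref{Z}.

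Let $\|f\|_2$ be the $L^2$ norm on the circle. For $\delta\ge0$ put
\[
U^\delta(f)=\int_0^{2\pi}\log\big(\|f(e^{\imath\sigma})\|^2+\delta\|f\|_2^2\big)\frac{d\sigma}{2\pi}.
\]
This function is plurisubharmonic and invariant under the compact torus. It differs from $\log\|f\|_2^2$ by a bounded function; for $\delta=0$ this is Mahler's inequality. So it defines a semipositive bounded metric on $\mathcal O(1)$, which is smooth for $\delta>0$.

For $\delta>0$ and real $\la$, the class $\xi_i$ is represented by the curvature form minus the Hamiltonian $\frac12\partial_sU^\delta(e^{s\la}f_i(e^sz))|_{s=0}$. The function being differentiated is convex in $s$. Hence the Hamiltonian lies between the extreme weights and is bounded uniformly in $\delta$. The case of complex $\la$ follows by linearity.

As $\delta\to0$, the potentials converge smoothly on compact subsets of $\CM_d$. The curvature tends to $\Omega_{\varpi_i}$. By Jensen's formula, the Hamiltonian tends to the function $H_\la+H_0$ with $t=\varpi_i$. Now pass to a resolution of the closure of $\CM_d$. Products of the curvature currents of bounded semipositive metrics have the total mass prescribed by cohomology, and give no mass to proper subvarieties \cite{BT}. So each top degree monomial in the forms $\Omega_{\varpi_i}$ has the same finite mass on $\CM_d$ as its smooth approximations. By Scheff\'e's lemma the approximations converge in total variation, and we can pass to the limit in the integral. $\Box$

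\subsection{The limit of large degree}

For $\ud\ge1$ define a real class $a_d\in\fa$ by
\begin{equation}\label{ad}
\ip{a_d,\eps_i}=\log\frac{v_{d-\eps_i}(0)}{v_d(0)} .
\end{equation}

\begin{te}\label{main}
For every flag variety $X=G/P$ the function $\Psi$ extends to an entire function on $\fa\times\fh$, and
\begin{equation}\label{mainformula}
\frac{Z_d(t+a_d,\la)}{v_d(0)}=\Psi(t,\la)+O\Big(\frac1{\min_id_i}\Big)\qquad\text{as }\min_id_i\to\infty,
\end{equation}
uniformly on compact subsets of $\fa\times\fh$.
\end{te}

We deduce the theorem from the following statement, which is proved in Sections 3 and 4.

\begin{prop}\label{based}
The functions $v_d/L$ are entire. For $\la$ in a compact subset of $\fh$ and $\ud$ large,
\begin{align}
v_d(\la)/L(\la)&=v_d(0)\,e^{\ip{a_d,\la}}\big(1+O(1/\ud)\big),\label{A}\\
a_{d+\eps_i}-a_d&=O(1/\ud),\label{D}\\
|v_b(\la)/L(\la)|&\le C^{|b|+1}/|b|!&&(b\ge0),\label{B}\\
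|v_{d-b}(\la)/L(\la)|&\le C^{|b|+1}\,v_d(0)\,e^{\ip{a_d,b}+\ip{a_d,\re\la}}&&(0\le b\le d).\label{C}
\end{align}
\end{prop}

\noindent{\it Proof of Theorem \ref{main}}. First let $\la$ range over a compact set on which no root takes an integer value. Apply localization on $X$ to \eqref{graphformula} and use \eqref{restr}. We find that the left side of \eqref{mainformula} is obtained from \eqref{Psi} by multiplying the term $(w,b)$ by
\[
\Xi_{d,b}=\frac{v_{d-b}(\nu)}{v_d(0)L(\nu)}\,e^{-\ip{a_d,b}-\ip{a_d,\nu}},
\]
which is zero unless $b\le d$. For $|b|\le\ud^{1/2}$, formulas \eqref{ad}, \eqref{A} and \eqref{D} give $\Xi_{d,b}=1+O((1+|b|^2)/\ud)$. For all $b$ we have $|\Xi_{d,b}|\le C^{|b|+1}$ by \eqref{C}. By \eqref{B} the term $(w,b)$ of \eqref{Psi} is at most $C^{|b|+1}/|b|!$. Summation over $b$ gives \eqref{mainformula}.

Every point of $\fh$ is the center of a complex disk whose boundary avoids the hyperplanes $\alpha(\la)\in\IZ$, and the same holds for small translates of this disk. The functions $Z_d$ are entire. By the maximum principle, both the convergence and the estimate extend to all $\la$. $\Box$

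\medskip
Now let $V$ be a Hermitian space with a positive Hermitian operator $\Lambda$, the form $\frac{\imath}{2\pi}\sum dz^j\wedge d\bar z^j$ and the momentum $(\Lambda v,v)$. Let $Z_{n,d}(\Lambda,t,\la)$ be the volume \eqref{Z} for the target $V\times X$, where the component in $V$ is a polynomial of degree at most $n$.

\begin{cor}\label{linear}
As $n,\ud\to\infty$,
\[
\frac{(n!)^{\dim V}\,n^{{\rm tr}\,\Lambda}}{v_d(0)}\,Z_{n,d}(\Lambda,t+a_d,\la)=\det_V\Gamma(\Lambda)\cdot\Psi(t,\la)+O\Big(\frac1n+\frac1{\ud}\Big).
\]
\end{cor}

\proof The integral over the polynomials is Gaussian and equals $\prod_{k=0}^n\det(k+\Lambda)^{-1}$. Apply the Gauss product formula for $\Gamma$ and Theorem \ref{main}. $\Box$

\medskip
Without the factor $X$ this is the formula of \cite[Theorem 2.1]{GLO1}, with $n^{{\rm tr}\,\Lambda}$ in the role of the dependence on the scale $\mu$.

\begin{rem}
For $X=\IP^1$ we have $v_d/L=1/(d!\,\Gamma(d+1-\alpha))$ and $\ip{a_d,\eps_1}=2\log d$. Stirling's formula, applied to $\Xi_{d,b}$, shows that the error in \eqref{mainformula} is $-d^{-1}(\partial_t^2+\partial_t+\alpha(\la)^2/4)\Psi+O(d^{-2})$. The leading term does not vanish, so the rate is sharp.
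\end{rem}

\begin{rem}
We shall see in \eqref{adQ} that
\[
a_d=\sum_{\alpha\in\Phi}\alpha\,\log\min\{d_i:\ i\in I,\ \alpha_i\text{ occurs in }\alpha\}+O(1).
\]
If the $d_i$ are comparable, this is the one-loop renormalization $c_1(X)\log|d|+O(1)$ of the K\"ahler class. Also, pairing with Schubert classes and using the maximum principle, one can pass to $\la=0$ in \eqref{A}. This gives the Ap\'ery limit $e^{a_d}J_d(1)/v_d(0)=\widehat\Gamma_X+O(1/\ud)$ in $H^*(X)$.
\end{rem}

\section{Ratios of volumes}

We write $\CB_\rho(d)=\{x\in\CW:\ |d(x)-d|\le\rho\}$.

\subsection{A Harnack inequality}

Fix $d\ge0$ and put $N_i=d_i+1$. For $\alpha\in\Phi$ let $N_\alpha$ be the least $N_i$ such that $\alpha_i$ occurs in $\alpha$. Define
\[
u_d(w,b)=\prod_{\alpha\in\Phi}N_\alpha^{\chi(w\alpha<0)-\ip{\alpha,b}},\qquad
Q_i(d)=\frac{u_d(x-\eps_i)}{u_d(x)}=\prod_{\alpha\in\Phi}N_\alpha^{\ip{\alpha,\alpha_i^\vee}} .
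\]
Here $\chi$ is the indicator, and $w$, $b$ are lifted to $W$, $Q^\vee$. The lifts do not matter, since $N_\alpha$ is $W_P$-invariant. Both $\log u_d(x)$, for fixed $x$, and $\log Q_i(d)$ are Lipschitz functions of the numbers $\log N_j$. We write $Q(d)^b=\prod_i Q_i(d)^{b_i}$.

Number $I=\{1,\dots,r\}$ so that $N_1\ge\dots\ge N_r$. Let $\CW_k$ be the graph of the parabolic subgroup with index set $\{k,\dots,r\}$, so that $\CW_1=\CW$ and $\CW_{r+1}$ is a point. Let $\pi_k:\CW\to\CW_k$ be the projection and $\ell_k=\ell\circ\pi_k$. Then $u_d=\prod_kN_k^{\ell_{k+1}-\ell_k}$.

The {\it level} of an edge $x\to y$ is the largest $k$ with $\kappa_k\ne0$. For an edge of level $k$, Lemma \ref{graph}(c) gives
\begin{equation}\label{gauge}
\frac{u_d(y)}{u_d(x)}=N_k\prod_{j=2}^k\Big(\frac{N_j}{N_{j-1}}\Big)^{m_j}\le N_k,\qquad m_j=\ell_j(x)-\ell_j(y)-1\ge0 .
\end{equation}
For the {\it simple} edges, defined in the Appendix, all $m_j$ vanish by \eqref{simple}. Repeated use of Lemma \ref{graph}(c) shows that every edge of $\CW_k$ is the image of an edge of $\CW$ of the same kind, quantum or not, with $m_2=\dots=m_k=0$. We call this edge a {\it tight lift}. Its degrees $d_1,\dots,d_{k-1}$ can be shifted at will.

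\begin{prop}\label{harnack}
Fix $\rho$ and a compact subset of $\CU$. There are $C$ and $M$ such that, for $\la$ in this set, $d\ge0$ and $x,z\in\CB_\rho(d)$,
\[
\frac{S(x;\la)}{u_d(x)}\le C\,\frac{S(z;\la)}{u_d(z)}\qquad\text{whenever }z\succeq x\text{ or }\ud\ge M .
\]
\end{prop}

\proof Let $u^{(k)}$ be obtained from $u_d$ by replacing $N_j$ with $N_k$ for all $j>k$, and let $h_k=S/u^{(k)}$. We prove the following by induction on $k$, for all $\rho$ at once and for $x,z\in\CB_\rho(d)$. The meaning of ``large'' depends on $\rho$.
\begin{itemize}
\item[$(H_k)$] If $d_1,\dots,d_{k-1}$ are large and $\pi_kz\succeq\pi_kx$, then $h_k(x)\lesssim h_k(z)$.
\item[$(H'_k)$] If $d_1,\dots,d_k$ are large and $\pi_{k+1}z=\pi_{k+1}x$, then $h_k(x)\lesssim h_k(z)$.
\end{itemize}

Consider $(H_k)$. The values of $h_k$ at nearby points of a fiber of $\pi_k$ are comparable. This is trivial for $k=1$. For $k>1$ it follows from $(H'_{k-1})$, since $u^{(k)}/u^{(k-1)}$ is constant on these fibers. A path from $\pi_kz$ to $\pi_kx$ has bounded length. Choose a tight lift $x'\to x''$ of each of its edges, at bounded distance from $d$. All terms on the right side of \eqref{rec} with $\mu=\varpi_k+\dots+\varpi_r$ are non-negative, so $S(x'')\lesssim N_kS(x')$. Also $u^{(k)}(x'')=N_ku^{(k)}(x')$. Hence $h_k(x'')\lesssim h_k(x')$, and $(H_k)$ follows.

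Consider $(H'_k)$. Since $d_k$ is large, \eqref{rec} with $\mu=\varpi_k$ gives an edge $x\to x'$ with $\kappa_k>0$ and $S(x')\gtrsim N_kS(x)$. By \eqref{gauge}, $u^{(k)}(x')\le N_ku^{(k)}(x)$. Thus $h_k(x)\lesssim h_k(x')$. Repeat this step a fixed number of times. Each step lowers the function $\ell$ of the maximal parabolic subgroup with index set $\{k\}$. So after a number of steps depending only on $\rho$ we reach a point $y$ with
\[
h_k(x)\lesssim h_k(y),\qquad d_k(y)\le d_k(z)-m_0,\qquad \pi_{k+1}z=\pi_{k+1}x\succeq\pi_{k+1}y,
\]
where $m_0$ is the constant of Lemma \ref{graph}(d). That lemma gives $\pi_kz\succeq\pi_ky$, and $(H_k)$ gives $h_k(y)\lesssim h_k(z)$.

Choose $M$ large enough for all these statements with the given $\rho$. If $\ud\ge M$, the proposition is $(H'_r)$. Otherwise let $k$ be the first index with $d_k<M$. Then $N_k,\dots,N_r$ are bounded, so the values of $u^{(k)}/u_d$ on $\CB_\rho(d)$ are comparable, and we apply $(H_k)$. $\Box$

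\medskip
In particular, for $\ud$ large,
\begin{equation}\label{adQ}
e^{\ip{a_d,\eps_i}}\asymp Q_i(d).
\end{equation}
We also get, for $\la$ in a compact subset of $\CU$,
\begin{equation}\label{global}
v_{d-b}(\la)\le C^{|b|}Q(d)^b\,v_d(\la)\qquad(0\le b\le d).
\end{equation}
To see this, go from $d$ to $d-b$ in $n=|b|$ unit steps. After $m<n$ steps, lower a coordinate $j$ with $b_j>0$ which has so far been lowered by at most $mb_j/n$. The degree $d'$ reached after $m$ steps then satisfies $d'_j+1\ge\max(1,d_j(1-m/n))$ for all $j$. So $Q_j(d')\le(2n/(n-m))^CQ_j(d)$. Apply Proposition \ref{harnack} at each step, and use $\prod_{m<n}2n/(n-m)\le(2e)^n$.

\subsection{A Liouville theorem}

Consider a sequence of degrees $d$ with $\ud\to\infty$, and a sequence of parameters $\la$ in a compact subset of $\CU$. After passing to a subsequence, the order of the $N_i$ is fixed and the ratios $N_{k+1}/N_k$ converge. By \eqref{gauge}, for each edge there is a finite limit
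\[
A_i(x,y)=\lim\frac{\kappa_i\,u_d(y)}{N_i\,u_d(x)} .
\]
The operators $(A_ih)(x)=\sum_{x\to y}A_i(x,y)h(y)$ do not depend on $\la$, and they commute with shifts. They commute with each other, because the operators \eqref{chev} at $\la=0$ do. For a simple edge of level $k$ we have $A_k(x,y)>0$.

Call a positive function $h$ {\it tame} if $h(x)/h(y)$ is bounded for $|d(x)-d(y)|\le1$. Apply Proposition \ref{harnack} with the centers $d+b$, and note that $u_{d+b}(x)/u_d(x)\to1$ for fixed $b$ and $x$. We see that a subsequence of
\begin{equation}\label{hm}
x\longmapsto\frac{S(x+d;\la)}{v_d(\la)\,u_d(x)}
\end{equation}
converges pointwise to a tame function. By \eqref{rec} the limit solves
\begin{equation}\label{limit}
A_ih=h\qquad(i\in I).
\end{equation}

\begin{lem}\label{liouville}
A tame solution $h$ of \eqref{limit} is unique up to a factor, and it satisfies $h(x+b)=e^{\ip{\theta,b}}h(x)$ for some $\theta\in\IR^I$. If $gh$ solves \eqref{limit} and $g(x)-g(y)$ is bounded for $|d(x)-d(y)|\le1$, then $g$ is constant.
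\end{lem}

\proof {\it Exponential solutions.} On functions $e^{\ip{\theta,d}}f(w)$ the $A_i$ act by commuting non-negative matrices $A_i(\theta)$. Their sum is irreducible by Lemma \ref{graph}(b). By the Perron--Frobenius theorem they have common positive right and left eigenvectors $f$, $f^*$, which are unique up to scale. Normalize them by $f^*f=1$ and denote the eigenvalues by $\zeta_i(\theta)$. Then
\begin{equation}\label{jac}
-\frac{\partial\zeta_i}{\partial\theta_j}=\sum f^*(w)\,A_i(x,y)\,e^{-\ip{\theta,\kappa}}\kappa_j\,f(w'),
\end{equation}
where the sum is over the quantum edges $x=(w,0)\to y=(w',-\kappa)$.

Divide $I$ into blocks, putting $i$ and $j$ in one block if $N_i/N_j$ has a finite non-zero limit. If $A_i(x,y)>0$, the level of the edge lies in the block of $i$, by \eqref{gauge}. So $\zeta_i$ does not depend on the $\theta_j$ from later blocks.

Fix a block $I'$ and $i_0\in I'$, and put $n_i=\lim N_i/N_{i_0}$. For $i\in I'$ we have $n_iA_i(x,y)=\kappa_i\,a(x,y)$. Here $a(x,y)=\lim u_d(y)/(N_{i_0}u_d(x))$ if the level lies in $I'$, and $a(x,y)=0$ otherwise. Thus the matrix $(-n_i\,\partial\zeta_i/\partial\theta_j)_{i,j\in I'}$ is a non-negative combination of the matrices $(\kappa_i\kappa_j)$. For each $k\in I'$, Lemma \ref{graph}(a) gives a quantum edge of $\CW_k$ with label $\eps_k$. Its tight lift has level $k$ and $a>0$. The labels of these lifts form a triangular system, so our matrix is positive definite.

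Arguing block by block, we conclude that $\theta\mapsto(\zeta_i(\theta))$ is injective and has invertible Jacobian. Hence \eqref{limit} has at most one positive exponential solution, up to a factor.

{\it Tame solutions.} The solutions with $h(o)=1$ and a given tameness constant form a compact set $\mathcal C$, invariant under normalized shifts. Fix $i$. Let $\xi$ be the supremum of $h(x+\eps_i)/h(x)$ over $h\in\mathcal C$ and $x\in\CW$. It is attained, at some $h$ and $x$. The function $\xi h-h(\cdot+\eps_i)$ is a non-negative solution of \eqref{limit} which vanishes at $x$. Its vanishing propagates along simple edges. By Lemma \ref{graph}(b) it vanishes at $y-[\gamma]$ for every $y$ and all sufficiently dominant $\gamma$. So a limit of normalized shifts of $h$ satisfies $h(\cdot+\eps_i)=\xi h$.

The elements of $\mathcal C$ with this property again form a compact invariant set. Repeating the argument for the other indices, we get an exponential solution with $e^{\theta_i}=\xi$. The same argument applies to the infimum. By uniqueness of $\theta$ the supremum equals the infimum. So every element of $\mathcal C$ is exponential, which proves the first claim.

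{\it The second claim.} We may assume that $g$ is real. For fixed $b$, the function $(C+g(\cdot+b)-g)h$ with $C$ large is a tame solution. Hence $g(\cdot+b)-g$ is constant, and $g(w,d)=\ip{\eta,d}+g_0(w)$ for some $\eta\in\IR^I$. Pair the equation $A_i(gh)=gh$ at $d=0$ with $f^*$. The terms with $g_0$ cancel, and \eqref{jac} gives $\sum_j\eta_j\,\partial\zeta_i/\partial\theta_j=0$ for all $i$. So $\eta=0$. Then $(C+g)h$ is tame, and $g$ is constant. $\Box$

\subsection{The rate of convergence}

For $d(x)$ large, \eqref{rec} at $\la=0$ defines Markov kernels
\[
\CP_i(x,y)=\frac{\kappa_i\,S(y;0)}{d_i(x)\,S(x;0)} .
\]
Along the subsequences considered above, $\CP_i(x+d,y+d)\to A_i(x,y)h(y)/h(x)$. Let $\osc_dg$ be the maximum of $|g(x)-g(y)|$ over $x,y\in\CB_1(d)$.

\begin{lem}\label{rate}
Let $n\ge1$. Let $g(x)\in\IC$ and $\CG(d)>0$ be defined for large degrees, with $\CG(d+\eps_i)/\CG(d)\to1$ as $\ud\to\infty$. Suppose that $\osc_dg=O(\CG(d))$, and that $(\CP_ig-g)(x)=O(\CG(d)\,\ud^{-n})$ for all $i$ and $d(x)=d$. Then $\osc_dg=O(\CG(d)\,\ud^{-n})$. The estimate is uniform in families for which the hypotheses are uniform.
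\end{lem}

\proof We claim that there is $\rho$ such that, for all $g$ and all $\ud\ge\rho^2$,
\[
\osc_dg\le\tfrac12\max_{|d'-d|\le\rho}\osc_{d'}g+\rho\max_{i,\ x\in\CB_\rho(d)}|(\CP_ig-g)(x)| .
\]
Otherwise take counterexamples with $\rho\to\infty$, normalized by $\osc_dg=1$ and $g((1,d))=0$. A subsequence of the functions $g(\cdot+d)$ converges pointwise. The limit $g$ is non-constant, has bounded increments, and satisfies $A_i(gh)=gh$. This contradicts Lemma \ref{liouville}.

So the bounded function $\omega(d)=\osc_dg/\CG(d)$ satisfies $\omega(d)\le\frac23\max_{|d'-d|\le\rho}\omega(d')+C\ud^{-n}$ for $\ud$ large. Iterate this inequality $\lfloor\ud/2\rho\rfloor$ times. $\Box$

\begin{prop}\label{ratio}
The estimate \eqref{D} holds. For $\la$ in a compact subset of $\CU_\IC$ and $x\in\CB_\rho(d)$,
\begin{equation}\label{ratioeq}
\frac{S(x;\la)}{S(x;0)}=\frac{v_d(\la)}{v_d(0)}+O\Big(\frac{v_d(\re\la)}{v_d(0)\,\ud}\Big).
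\end{equation}
\end{prop}

\proof By Lemma \ref{liouville}, the limit of \eqref{hm} is exponential and does not depend on $\la$. Hence, if $g(x)$ is $S(x;\re\la)/S(x;0)$ or $S(x-\eps_j;0)/S(x;0)$, then $g(x)/g(y)\to1$ as $\ud\to\infty$, uniformly in $x,y\in\CB_\rho(d)$ and in $\la$. Together with \eqref{crude}, this verifies the first two hypotheses of Lemma \ref{rate} in the following two cases:
\begin{align*}
g&=\frac{S(x;\la)}{S(x;0)},&\CG&=\frac{v_d(\re\la)}{v_d(0)},&\CP_ig-g&=\frac{\ip{w\varpi_i-\varpi_i,\la}}{d_i(x)}\,g;\\
g&=\frac{S(x-\eps_j;0)}{S(x;0)},&\CG&=e^{\ip{a_d,\eps_j}},&\CP_ig-g&=-\frac{\delta_{ij}}{d_i(x)}\,g.
\end{align*}
The identities in the last column are \eqref{rec}, with $x=(w,d(x))$. Apply the lemma with $n=1$. $\Box$

\section{$\Gamma$-function via the affine Weyl group}

We use the action of the affine Weyl group on $\CW$ and on functions of $\la$, described in the Appendix.

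\subsection{The functional equation}

Put $F(x;\la)=S(x;\la)/L(\la)$.

\begin{prop}\label{shift}
For every $\gamma\in Q^\vee$,
\begin{equation}\label{shifteq}
F(x+[\gamma];\la)=F(x;\la-\gamma)+\sum_yf_{x,y}(\la)\,F(y;\la-\gamma).
\end{equation}
Here $y$ runs over the initial points of non-empty paths of simple edges which end at $x$ and have length bounded in terms of $\gamma$. The $f_{x,y}$ are polynomials from a finite set which depends only on $\gamma$.
\end{prop}

\proof Consider maps $\mathcal F$ from $\CW$ to meromorphic functions on $\fh$ which vanish when $\ell(x)$ is sufficiently negative. Put $K_\mu\mathcal F(x)=\sum_{x\to y}\ip{\mu,\kappa}\mathcal F(y)$. Say that $\mathcal F$ has {\it type} $z\in\CW$ if
\[
(x\mu-z\mu)\,\mathcal F(x)=K_\mu\mathcal F(x)\qquad\text{for all }x,\mu.
\]
By induction on $\ell(x)$, such a map is determined by $\mathcal F(z)$, and $\mathcal F(x)=0$ unless $x\succeq z$. The map $F$ has type $o$.

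Let $\beta$ be a simple affine root and $s=s_\beta$. Put $Y\mathcal F(x)=\mathcal F(sx)$ if $sx\to x$, and $Y\mathcal F(x)=0$ otherwise. Put $k=\ip{\mu,\kappa(x,\beta)}$. Then
\[
(K_\mu Y-YK_\mu)\mathcal F(x)=k\,\mathcal F(x).
\]
Indeed, the edge joining $x$ and $sx$, if there is one, contributes $k\mathcal F(x)$ in either orientation, and the other terms cancel by Lemma \ref{order}(b). Let $\mathcal F$ have type $z$ and $\mathcal F'=\mathcal F-\beta Y\mathcal F$. Since $(sx)\mu=x\mu-k\beta$, we get
\[
((sx)\mu-z\mu)\,\mathcal F'(x)=K_\mu\mathcal F(x)-k\beta\mathcal F(x)-\beta YK_\mu\mathcal F(x)=K_\mu\mathcal F'(x).
\]
Apply $s$ to both sides as functions of $\la$. We see that
\[
R\mathcal F(x):=s(\mathcal F(x))+\beta\cdot s(Y\mathcal F(x))
\]
has type $sz$. As $Y^2=0$, the operator $R$ is an involution. The action on $\CW$ is transitive, so a non-zero map of each type exists.

For $z=(w,d)$ and $\alpha\in\Phi$ let $\beta_{z,\alpha}$ be the smallest positive affine root with linear part $-w\alpha$. Let $F_z$ be the map of type $z$ with
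\[
F_z(z)=E_z:=\prod_{\alpha\in\Phi}\Gamma(\beta_{z,\alpha})^{-1}.
\]
Then $F_o=F$ and $F_{o-b}(x)=F(x+b)$. We claim that $RF_z=F_{sz}$.

Recall that $s$ permutes the positive affine roots other than $\beta$. If $sz=z$, then $E_z$ is $s$-invariant, and the claim follows. Let $z\to sz$. One of the roots $\beta_{z,\alpha}$ is $1-\beta$, and the corresponding root for $sz$ is $\beta$. The other roots for $sz$ are the images under $s$ of those for $z$. Since $\Gamma(1+\beta)=\beta\,\Gamma(\beta)$, we have $E_{sz}=\beta\cdot s(E_z)$. This equals $RF_z(sz)$, because $F_z(sz)=0$. The case $sz\to z$ follows from $R^2=1$.

Now write the translation $\tau_\gamma$ as a product of simple reflections and apply the corresponding operators $R$ to $F_o$. Since $\tau_\gamma o=o-[\gamma]$, the result is \eqref{shifteq}. $\Box$

\subsection{Proof of Proposition \ref{based}}

The estimate \eqref{D} is in Proposition \ref{ratio}. Any compact subset of $\fh$ is moved into $\CU_\IC$ by $\la\mapsto\la-\gamma$ with $\gamma$ sufficiently dominant. So \eqref{shifteq} shows that $F(x;\cdot)$ is entire. Take $x=(1,b-[\gamma])$ in \eqref{shifteq}. All points which occur have $\ell=\ip{c,b}+O(1)$, and $\ip{c,b}\ge|b|$. Hence \eqref{crude} gives \eqref{B}. To prove \eqref{A}, put
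\[
\psi_d(\la)=e^{-\ip{a_d,\la}}\,\frac{v_d(\la)}{v_d(0)L(\la)} .
\]

\noindent{\it Step 1. Approximate periodicity.} Fix $\gamma\in Q^\vee$, and let $\la'=\la-\gamma$ range over a compact subset of $\CU_\IC$. Take $x=(1,d-[\gamma])$ in \eqref{shifteq}. For the points $y$ in the sum we have $u_d(y)\le u_d(x)/\ud$, since simple edges give equality in \eqref{gauge}. By Proposition \ref{harnack} the sum is $O(v_{d-[\gamma]}(\re\la')/\ud)$. By Proposition \ref{ratio},
\[
v_{d-[\gamma]}(\la')=e^{\ip{a_d,\gamma}}\big(v_d(\la')+O(v_d(\re\la')/\ud)\big).
\]
Therefore
\begin{equation}\label{period}
\psi_d(\la)=\psi_d(\la-\gamma)+O\big(\psi_d(\re\la-\gamma)/\ud\big).
\end{equation}

\noindent{\it Step 2. Convergence.} On $\CU$ put $f_d=\log\psi_d$. Then $f_d(0)=0$ and $f_d+\log L$ is convex. By \eqref{period}, $f_d(\la)-f_d(\la-\gamma)\to0$ locally uniformly where both terms are defined. In particular $f_d\to0$ at the points of $Q^\vee\cap\CU$.

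Let $\Pi$ be a fundamental parallelepiped for $Q^\vee$ with a vertex at $0$, and let $\Pi'$ be the convex hull of $\Pi\cup(-\Pi)$. Fix $\eta>0$. Since $(\log\Gamma)''(s)\to0$ as $s\to+\infty$, there is a lattice point $\gamma_0$, deep in the antidominant chamber, such that $\log L$ is within $\eta$ of an affine function on $\gamma_0+\Pi'$. On this polytope $f_d$ is then within $\eta$ of a convex function $\tilde f$. For $\ud$ large, $|\tilde f|\le2\eta$ at its lattice points. By convexity, for $\xi\in\Pi$,
\[
\tilde f(\gamma_0\pm\xi)\le2\eta,\qquad \tilde f(\gamma_0+\xi)\ge2\tilde f(\gamma_0)-\tilde f(\gamma_0-\xi)\ge-6\eta .
\]
So $|f_d|\le7\eta$ on $\gamma_0+\Pi$. By approximate periodicity, $\limsup|f_d|\le7\eta$ uniformly on any compact subset of $\CU$. Thus $\psi_d\to1$ locally uniformly on $\CU$. By \eqref{crude} the functions $\psi_d$ are locally bounded on $\CU_\IC$, and by Vitali's theorem $\psi_d\to1$ locally uniformly there.

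\medskip\noindent{\it Step 3. The rate.} Let $\mathcal K\subset\CU_\IC$ be a compact convex set which contains $0$ and a basis of $\fh$ made of lattice points. By Step 2, $|v_d(\la)|\asymp v_d(\re\la)$ near $\mathcal K$. So \eqref{ratioeq} allows us to define there $\Theta_x(\la)=\log(S(x;\la)/S(x;0))$, with $\Theta_x(0)=0$, and it gives $\Theta_y-\Theta_x=O(1/\ud)$ for $x,y\in\CB_\rho(d)$. By Cauchy's inequalities the same bound holds on $\mathcal K$ for the first and second derivatives of $\Theta_y-\Theta_x$. The recursion \eqref{rec} says that
\[
\sum_y\CP_i(x,y)\,e^{\Theta_y-\Theta_x}=1+\frac{\ip{w\varpi_i-\varpi_i,\la}}{d_i(x)} .
\]
The right side is affine in $\la$. Differentiate twice in any fixed direction. For $g(x)=\partial^2\Theta_x$ we obtain $\CP_ig-g=O(\ud^{-2})$. Lemma \ref{rate}, with $\CG=1$ and $n=2$, gives $\osc_dg=O(\ud^{-2})$.

Now $\partial^2\log\psi_d=g((1,d))-\partial^2\log L$, and this tends to $0$ by Step 2. Summing the increments along the degrees $d+(m,\dots,m)$, $m\ge0$, we get $\partial^2\log\psi_d=O(1/\ud)$ on $\mathcal K$. So $\log\psi_d$ is within $O(1/\ud)$ of a linear function on $\mathcal K$. At the lattice points of $\mathcal K$ it is $O(1/\ud)$ by \eqref{period}. Hence $\psi_d=1+O(1/\ud)$ on $\mathcal K$. By \eqref{period} the same holds on every compact subset of $\fh$. This is \eqref{A}.

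\medskip\noindent{\it Step 4. The bound \eqref{C}.} Choose $\gamma$ so that $\la'=\re\la-\gamma$ stays in a compact subset of $\CU$. Put $d'=d-b$ and $x=(1,d'-[\gamma])$. By \eqref{shifteq} and \eqref{crude}, $|v_{d'}(\la)/L(\la)|\lesssim\max_yS(y;\la')$, where $y$ runs over $x$ and the points in the sum \eqref{shifteq}. They all satisfy $u_{d'}(y)\le u_{d'}(x)$. By Lemma \ref{graph}(d) there is a fixed $\mathbf m\ge0$ with $(1,d'+\mathbf m)\succeq y$ for all of them. Proposition \ref{harnack} and \eqref{global} give
\[
S(y;\la')\lesssim Q(d')^{\mathbf m+[\gamma]}\,v_{d'+\mathbf m}(\la')\le C^{|b|}\,Q(d')^{\mathbf m+[\gamma]}\,Q(d+\mathbf m)^b\,v_{d+\mathbf m}(\la').
\]
By \eqref{adQ} and the Lipschitz property, $Q_i(d+\mathbf m)\asymp e^{\ip{a_d,\eps_i}}$, and $Q_i(d')$ differs from this by a factor of at most $C(1+|b|)^C$. By \eqref{A} and \eqref{D}, $v_{d+\mathbf m}(\la')\lesssim v_d(0)\,e^{\ip{a_d,\la'}-\ip{a_d,\mathbf m}}$. Substituting these estimates, we obtain \eqref{C}. $\Box$

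\section{Conclusion}

Theorem \ref{main} computes the equivariant volume of the space of holomorphic disks for every flag variety and over the whole range of parameters. The $L$-factor of \cite{GLO1} appears in it as the contribution of the tangent space at each fixed point.

Two questions remain open. First, we define the volume as a limit of finite-dimensional integrals, and we do not construct a limiting measure on the space of all disks. Second, we do not treat general rationally connected targets. The proof uses homogeneity through the positivity of \eqref{chev} and the action of the affine Weyl group. For other targets the space of maps may be reducible or of excess dimension, and one must first decide which volume to take.

\section{Appendix: The semi-infinite Bruhat graph}

The facts below are essentially known; see \cite{LS}, \cite{LNSSS}. We give proofs in our conventions.

Affine roots are the functions $\beta=\alpha+n$ on $\fh$, where $\alpha$ is a root and $n\in\IZ$. We put $\beta^\vee=\alpha^\vee$. Such a root is positive if it is positive on the alcove $\mathcal A=\{0<\alpha<1\text{ for all }\alpha>0\}$. The simple affine roots are the simple roots and $1-\vartheta$, where $\vartheta$ is the highest root. The group $W\ltimes Q^\vee$ acts on $\fh$, with $\tau_\gamma\la=\la+\gamma$, and on functions by $gf=f\circ g^{-1}$. It acts on $\CW$ by $(gx)\mu=g(x\mu)$. This action is transitive and commutes with shifts. For $x=(w,d)$ put $\kappa=\kappa(x,\beta)=[w^{-1}\alpha^\vee]$. This vector is positive, negative or zero, and
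\begin{equation}\label{refl}
s_\beta x=(s_\alpha w,\,d-n\kappa),\qquad x\mu-(s_\beta x)\mu=\ip{\mu,\kappa}\,\beta .
\end{equation}
If $s_\beta x\neq x$, a positive $\beta$ is therefore determined by $x$ and $s_\beta x$. For simple $\beta$,
\begin{equation}\label{simple}
\ell(s_\beta x)=\ell(x)-\sgn\kappa(x,\beta).
\end{equation}
This is standard for finite simple roots. For $\beta=1-\vartheta$, the difference $\ell(x)-\ell(s_\beta x)$ is the sum of $\chi(s_\vartheta\eta<0)-\chi(\eta<0)-\ip{\eta,\vartheta^\vee}$ over $\eta\in w\Phi$. The summand is $\mp1$ for $\eta=\pm\vartheta$ and zero otherwise, which gives \eqref{simple}.

\begin{lem}\label{order}
Let $\beta>0$, $\kappa(x,\beta)>0$ and $y=s_\beta x$.

{\rm(a)} We have $\ell(y)<\ell(x)$. The edges of $\CW$ are exactly the pairs $(x,y)$ of this form with $\ell(y)=\ell(x)-1$, and the label is $\kappa(x,\beta)$.

{\rm(b)} Let $s\ne s_\beta$ be a simple affine reflection. Then $x\to y$ and $sy\to y$ hold if and only if $sx\to x$ and $sx\to sy$ hold. In this case $x\to y$ and $sx\to sy$ have the same label.

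{\rm(c)} We have $x\succeq y$.
\end{lem}

We call an edge {\it simple} if its affine root $\beta$ is simple.

\medskip
\proof (a) We use induction on the height of $\beta$, starting from \eqref{simple}. If $\beta$ is not simple, choose a simple $\beta_0$ with $\ip{\beta,\beta_0^\vee}>0$ and put $s=s_{\beta_0}$. The root $s\beta$ is positive and lower than $\beta$, and $sy=s_{s\beta}sx$ with $\kappa(sx,s\beta)=\kappa(x,\beta)$. So $\ell(sy)<\ell(sx)$. Also $\kappa(y,\beta_0)=\kappa(x,\beta_0)-\ip{\beta,\beta_0^\vee}\kappa(x,\beta)$, whence
\begin{equation}\label{signs}
\sgn\kappa(y,\beta_0)\le\sgn\kappa(x,\beta_0).
\end{equation}
Now \eqref{simple} gives $\ell(y)<\ell(x)$.

Write $\beta=w\eta+n$ with $\eta\in\Phi$. If $n\ge2$, then $\ell(y)=\ell(s_{\beta-1}x)-\ip{c,\kappa}<\ell(x)-1$. So a drop by one forces $n\in\{0,1\}$, and then $x\to y$ is an edge. Conversely, an edge is given by $\beta=w\eta+1$ or by $\beta=w\eta$. The first root is positive. So is the second, since otherwise the inequality just proved, applied to $y$ and $-\beta$, would give $\ell(x)<\ell(y)$.

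(b) The pair $(sx,sy)$ satisfies the hypothesis of the lemma, with the root $s\beta$ and the same $\kappa$. If $x\to y$ and $sy\to y$, then $\ell(sx)>\ell(sy)=\ell(x)$. So $\ell(sx)=\ell(x)+1$, which gives the two edges. If $sx\to x$ and $sx\to sy$, then $\ell(y)<\ell(x)=\ell(sy)$, and we conclude in the same way.

(c) For a simple reflection $s$ let $x^+$ and $x^-$ be the upper and the lower element of $\{x,sx\}$. We claim that $x\succeq y$ implies $x^\pm\succeq y^\pm$, for any $x$ and $y$. It suffices to treat an edge $x\to y$ with $y\ne sx$. If $y=y^+$, then $x^+\succeq x\succeq y^+$. Otherwise $x^+\to y^+$ by (b). If $x=x^-$, then $x^-\succeq y\succeq y^-$. Otherwise $x^-\to y^-$ by (b), applied to the pair $(sx,sy)$.

Now use the induction of (a), which gives $sx\succeq sy$. If the two signs in \eqref{signs} are equal and non-zero, apply the claim. In all other cases $x\succeq sx\succeq sy\succeq y$. $\Box$

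\begin{lem}\label{graph}
Let $P'\supset P$ have index set $I'\subset I$, possibly empty, and let $\pi:\CW\to\CW'$ be the projection.

{\rm(a)} We have $x\succeq x-\eps_i$. A path from $x$ to $x-\eps_i$ contains a quantum edge with label $\eps_i$.

{\rm(b)} For all $x,y$ and all sufficiently dominant $\gamma\in Q^\vee$ there is a path of simple edges from $x$ to $y-[\gamma]$.

{\rm(c)} For an edge $x\to y$ we have $\pi x\succeq\pi y$, with $\pi x=\pi y$ exactly when $\kappa_i=0$ for all $i\in I'$. Every edge of $\CW'$ is the image of an edge of $\CW$ with the same affine root.

{\rm(d)} There is $m_0$, depending only on $G$, such that $z\succeq y$ whenever $\pi z\succeq\pi y$ and $d_i(z)-d_i(y)\ge m_0$ for all $i\in I\setminus I'$.
\end{lem}

\proof (a) Let $\beta$ be the smallest positive affine root with linear part $w\alpha_i$. Then $1-\beta$ is positive, $\kappa(x,\beta)=\kappa(s_\beta x,1-\beta)=\eps_i$, and $s_{1-\beta}s_\beta x=x-\eps_i$. Apply Lemma \ref{order}(c). The labels of the quantum edges of the path add up to $\eps_i$.

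(b) Write $x=go$ and $y=g'o$, so that $y-[\gamma]=g'\tau_\gamma o$. Join the alcoves $g^{-1}\mathcal A$ and $(g'\tau_\gamma)^{-1}\mathcal A=g'^{-1}\mathcal A-\gamma$ by a generic segment. For $\gamma$ sufficiently dominant its direction is strictly antidominant. It passes through alcoves $g_k^{-1}\mathcal A$, where $g_{k+1}=s_{\beta_k}g_k$ and $\beta_k$ is simple. The affine root $\beta_k\circ g_k$ decreases along the segment, so its linear part is a positive root. Hence $\kappa(g_ko,\beta_k)\ge0$, and each step either fixes the point or follows a simple edge.

(c) The map $\pi$ is equivariant and truncates $\kappa$. So the first statement is Lemma \ref{order}(c) for $\CW'$. Let $x'\to y'$ be an edge with root $\beta$, and let $\pi x=x'$. Then $\kappa(x,\beta)>0$, so there is a path from $x$ to $s_\beta x$. Along it $\ell\circ\pi$ drops by one. Hence exactly one of its edges is not contracted by $\pi$. This edge lies over $x'\to y'$ and has root $\beta$ by \eqref{refl}.

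(d) Take a path from $\pi z$ to $\pi y$ and delete the loops made by its $W/W_{P'}$-component. This gives a path of length less than $|W|$ from $\pi z$ to $\pi y+b'$, where $b'\ge0$. Apply the same reflections to $z$. By Lemma \ref{order}(c) we get a point $z_1$ over $\pi y+b'$ with $z\succeq z_1$ and $d(z)-d(z_1)$ bounded. Next we use a bounded number of reflections in roots $w\eta+1$, where $w$ is the current first component and $\eta$ is a positive root of the Levi subgroup of $P'$. They lead to a point $z_2\preceq z_1$ in the same fiber, with the same first component as $y$. If $m_0$ is large, then $d(z_2)\ge d(y)$, and we finish by (a). $\Box$

\end{document}
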